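\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\bl{\bar\lambda}

\title[Eigenvalues of tori with a Killing field]{The Kao--Lai--Osting Inequality for Tori with a Killing Field and for Long Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kao, Lai and Osting conjectured that the $k$-th Laplace eigenvalue of a two-dimensional torus of unit area is at most $8\pi(k-1)+8\pi^2/\sqrt3$. In the first part of the paper this inequality is proved for all metrics in the conformal classes with ${\rm Im}\,\tau\geq (k+1)/2$. In the second part it is proved, for all $k$ and in all conformal classes, for the metrics that have a Killing field. For even $k$ the supremum over these metrics is found exactly: it equals $8\pi k$ and is not attained. The conjecture for arbitrary metrics is not proved here.
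\end{abstract}

\maketitle

\section{Introduction}

Let $0=\lambda_0<\lambda_1\leq\lambda_2\leq\cdots$ be the eigenvalues of the Laplacian of a smooth metric $g$ on a closed surface, and let
$$
\bl_k(g)=\lambda_k(g)\,{\rm Area}(g).
$$
The study of the suprema of these quantities began with the inequality $\bl_1\leq 8\pi$ of Hersch \cite{her} for the sphere. Karpukhin, Nadirashvili, Penskoi and Polterovich \cite{knpp} showed that on the sphere $\sup\bl_k=8\pi k$ for all $k$, and Karpukhin \cite{k-rp} showed that on the projective plane $\sup\bl_k=8\pi k+4\pi$.

For the torus, Nadirashvili \cite{nad} proved that
\begin{equation}\label{nadir}
\bl_1(g)\leq 8\pi^2/\sqrt3,
\end{equation}
with equality for the flat equilateral metric. By attaching $k-1$ round spheres to the equilateral torus, as in the work of Colbois and El Soufi \cite{ce}, one gets metrics for which $\bl_k$ tends to the right-hand side of the inequality
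\begin{equation}\label{klo}
\bl_k(g)\leq 8\pi(k-1)+\frac{8\pi^2}{\sqrt3}.
\end{equation}
On the basis of numerical experiments, Kao, Lai and Osting \cite{klo} conjectured that (\ref{klo}) holds for every metric on the torus.

The natural candidates for a counterexample are the critical metrics of $\bl_k$, which are induced by minimal immersions into spheres. The standard examples are the Lawson tori, the Otsuki tori and their bipolar surfaces; their spectra were studied in \cite{lap}, \cite{pen1} and \cite{pen2}, among other works. Karpukhin \cite{k-non} compared the known families, one at a time, with the right-hand side of (\ref{klo}) and found that they stay below it. That paper is the closest predecessor of the present one. All these tori have a one-parameter group of isometries.

Our main goal is to prove (\ref{klo}) for \emph{every} metric with such a group, critical or not (Theorem \ref{main}). For $k\geq2$ the inequality turns out to be strict, so no metric with a Killing field maximizes a higher eigenvalue. For even $k$ we obtain the sharp bound $\bl_k<8\pi k$ in this class.

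The proof is carried out in terms of the number of negative eigenvalues of a periodic Schr\"odinger operator. We cut the torus along a closed geodesic of the flat metric and move the potential to the infinite cylinder. There the theorem of \cite{knpp} applies or, in the symmetric case, the trace formula of one-dimensional scattering theory. The cut decreases the integral of the potential. In Section 3 we show that on a long torus this loss is small, with no symmetry assumption. In Section 4 we show that in the symmetric case it is compensated by the negative eigenvalues with nonzero angular momentum.

These results fall short of the full conjecture. They do not decide (\ref{klo}) for a metric without symmetries in a conformal class with ${\rm Im}\,\tau<(k+1)/2$.

\section{Preliminaries}

Every metric on the torus can be written as $g=f(x,y)(dx^2+dy^2)$, where the positive function $f$ has the periods
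\begin{equation}\label{periods}
2\pi(1,0),\qquad 2\pi(a,b),\qquad b>0.
\end{equation}
Any primitive period can be taken as the first one. If it is a shortest period, then $b={\rm Im}\,\tau\geq\sqrt3/2$, where $\tau$ is the reduced modulus; we do not assume this in general. Put $L=2\pi b$.

For a smooth positive potential $V$ with the periods (\ref{periods}), let $N=N(V)\geq1$ be the number of negative eigenvalues of the form
$$
Q_V(\psi)=\int\left(|\nabla\psi|^2-V|\psi|^2\right)dx\,dy
$$
on the torus. We set
\begin{equation}\label{T}
T=\frac1{4\pi}\int V\,dx\,dy,\qquad c_0=\frac{2\pi}{\sqrt3}-2=1.6275\ldots
\end{equation}
If $V=\lambda_k(g)f$, then $4\pi T=\bl_k(g)$ and $N\leq k$. Hence (\ref{klo}) follows from the inequality $T\leq 2N+c_0$.

Consider first a constant potential $V=R^2$. The eigenfunctions are the plane waves
\begin{equation}\label{waves}
e^{i(mx+ty/b)},\qquad (m,t)\in\Gamma:=\{(m,t):\ m\in\Z,\ t+ma\in\Z\}.
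\end{equation}
The lattice $\Gamma$ has covolume one, and $N$ is the number of its points in the ellipse
\begin{equation}\label{ellipse}
m^2+t^2/b^2<R^2,
\end{equation}
whose area is $\pi bR^2=T$. We need the following estimate for this counting problem.

\begin{lem}\label{lattice}
Suppose that an open ellipse $D$ centered at the origin contains at most $2j-1$ points of a lattice of covolume one. Then $|D|\leq 2\pi/\sqrt3$ if $j=1$, and $|D|\leq 3.3\,j$ if $j\geq2$.
\end{lem}

\begin{proof}
After an area-preserving linear map, $D$ is a disc of radius $r$. Let $u$ be a shortest nonzero lattice vector, so that $|u|^2\leq2/\sqrt3$. If $j=1$, then $r\leq|u|$, which gives the first assertion.

Let $j\geq2$. Put $X=r/|u|$ and $Y=r|u|$. Then $|D|=\pi XY$ and $Y\leq 2X/\sqrt3$. The lattice lies on the lines parallel to $u$ at the distances $i/|u|$ from the origin, $i=0,1,\ldots$ For $i<Y$, such a line meets $D$ in an open segment of length $l_i|u|$, where $l_i=2X\sqrt{1-i^2/Y^2}$. This segment contains at least $\lceil l_i\rceil-1$ lattice points, and the central one contains $2\lceil X\rceil-1$ points. Therefore,
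\begin{equation}\label{rows}
j\geq\lceil X\rceil+\sum_{1\leq i<Y}\left(\lceil l_i\rceil-1\right),
\end{equation}
and all terms of the sum are nonnegative.

Suppose that $|D|>3.3j$. Then $XY>1.05j\geq2.1$. This implies $X>1$ and, since $X\leq j$, also $Y>1.05$.

Let $Y\leq2$. Write $1/Y=\sin\theta$ with $\pi/6\leq\theta<\arcsin(1/1.05)$. Then $X=XY\sin\theta$ and $l_1=XY\sin2\theta$. By concavity and the values at the endpoints, $\sin2\theta>0.58$ and $\sin\theta+\sin2\theta>1.36$. The first inequality gives $l_1>1$, so $j\geq3$ by (\ref{rows}). The second gives $j+1\geq X+l_1>1.36\cdot1.05j$, so $j<3$. This is a contradiction.

Let $Y>2$. Since $1<1.16X/Y$, it follows from (\ref{rows}) that, for any integer $n<Y$,
$$
\frac jX\geq F_n(Y):=1+\sum_{i=1}^n\left(2\sqrt{1-\frac{i^2}{Y^2}}-\frac{1.16}{Y}\right).
$$
The functions $F_n$ are concave, and
$$
F_1(2)>2.15,\quad F_1(2.4)>2.33,\quad F_2(2.4)>2.95,\quad F_2(4)>4.08.
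$$
Hence $j/X>Y/1.05$ for $2<Y\leq4$. For $Y>4$ we take $n=\lceil Y\rceil-1$ and compare the sum with the integral over $[1,Y]$. This gives $j/X\geq\pi Y/2-2.16>Y/1.05$. In both cases we get a contradiction with $XY>1.05j$.
\end{proof}

Besides (\ref{nadir}), two known results will be used. The first is the theorem of \cite{knpp}: \emph{every smooth metric on $S^2$ satisfies $\bl_k\leq8\pi k$.} By uniform approximation it holds also for continuous positive conformal factors. We apply it to potentials that change sign. The reduction of such potentials to nonnegative ones is due to Grigor'yan, Nadirashvili and Sire \cite{gns}; we include a short proof of the statement needed.

\begin{lem}\label{sphere}
Let $W$ be a bounded real function on the unit sphere. If the form $\int(|\nabla\psi|^2-W|\psi|^2)$ has at most $N$ negative eigenvalues, then $\int W\leq8\pi N$.
\end{lem}

\begin{proof}
We may assume that $\int W>0$, so that $N\geq1$. Let $K=\sup W$ and
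$$
J(\varphi)=\int\Bigl(|\nabla\varphi|^2-W\varphi^2+\frac{2K}{p}|\varphi|^p\Bigr),\qquad p>2.
$$
For large $p$ we have $J(1)<0$, and $J$ has a nonzero minimizer $\varphi\geq0$ in $H^1$. It satisfies $\Delta\varphi+W\varphi=K\varphi^{p-1}$, so it is of class $C^1$ and positive. Multiplying the equation by $(\varphi-1)_+$, we get
$$
\int|\nabla(\varphi-1)_+|^2=\int(W-K\varphi^{p-2})\,\varphi\,(\varphi-1)_+ .
$$
The last integrand is negative where $\varphi>1$. Hence $\varphi\leq1$.

Put $W_1=K\varphi^p$. For any $\psi$,
$$
\int\left(|\nabla(\varphi\psi)|^2-W|\varphi\psi|^2\right)=\int\left(\varphi^2|\nabla\psi|^2-W_1|\psi|^2\right)\leq\int\left(|\nabla\psi|^2-W_1|\psi|^2\right).
$$
Thus the last form has at most $N$ negative eigenvalues, i.e., the metric with conformal factor $W_1$ has $\lambda_N\geq1$. By \cite{knpp},
$$
8\pi N\geq\int W_1=\int\left(W\varphi^2-|\nabla\varphi|^2\right)\geq-J(\varphi)\geq-J(1)=\int W-\frac{8\pi K}{p}.
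$$
It remains to let $p\to\infty$.
\end{proof}

The second result is a consequence of the Zakharov--Faddeev trace formula \cite{zf}, due to Glaser, Grosse and Martin \cite{ggm} and to Schmincke \cite{sch}. \emph{If $W$ is a bounded real function on $\R$ with compact support and $-\kappa_1^2<-\kappa_2^2<\cdots$ are the negative eigenvalues of $-d^2/dy^2-W$, with $\kappa_i>0$, then}
\begin{equation}\label{trace}
\int_\R W\,dy\leq4\sum_i\kappa_i .
\end{equation}

\section{The eigenvalues of long tori}

Fix $y_0\in\R$ and $0<\ell\leq L$. Let $d(y)$ be the distance from $y$ to $y_0+L\Z$, and put
$$
\chi(y)=\sin\frac{\pi d(y)}{\ell}\ \ \text{ if } d(y)\leq\frac\ell2,\qquad \chi(y)=1\ \ \text{ otherwise}.
$$
The integrals over one period are
\begin{equation}\label{chi}
\int\chi'^2\,dy=\frac{\pi^2}{2\ell},\qquad \int(1-\chi^2)\,dy=\frac\ell2 .
\end{equation}
On the cylinder $Z=(\R/2\pi\Z)\times\R$ we define a bounded potential $W$ by
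\begin{equation}\label{W}
W=V\chi^2+\chi\chi''\ \ \text{ for } y_0<y<y_0+L,\qquad W=0\ \ \text{ elsewhere}.
\end{equation}
Let $\psi$ be a function on $Z$. The restriction of $\chi\psi$ to the band $y_0\leq y\leq y_0+L$ vanishes on the boundary, so it is a function on the torus for any value of $a$. Integration by parts gives
\begin{equation}\label{cut}
Q_V(\chi\psi)=\int_{y_0<y<y_0+L}\left(\chi^2|\nabla\psi|^2-W|\psi|^2\right)\leq\int_Z\left(|\nabla\psi|^2-W|\psi|^2\right)
\end{equation}
and
\begin{equation}\label{loss}
\int_ZW=\int V-\int\left(V(1-\chi^2)+\chi'^2\right),
\end{equation}
where the last two integrals are over the torus. In particular, a subspace on which the right-hand side of (\ref{cut}) is negative definite is mapped injectively onto a subspace on which $Q_V$ is negative definite.

\begin{theo}\label{long}
Any smooth positive potential with the periods (\ref{periods}) satisfies
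\begin{equation}\label{longT}
T\leq2N+\frac{\pi(N+1)}{4b}.
\end{equation}
Consequently, $\bl_k(g)\leq8\pi k+\pi^2(k+1)/{\rm Im}\,\tau$ for every metric $g$ of modulus $\tau$. If ${\rm Im}\,\tau\geq(k+1)/2$, then (\ref{klo}) holds and is strict.
\end{theo}

\begin{proof}
Divide the torus by circles $y={\rm const}$ into $N+1$ cylinders of height $\ell=L/(N+1)$. At least one of them supports no function on which $Q_V$ is negative. Let $y=y_0$ be its middle circle. The function $\sqrt{1-\chi^2}$ equals $\cos(\pi(y-y_0)/\ell)$ on this cylinder and vanishes elsewhere. Therefore,
$$
\int V(1-\chi^2)\leq\int\bigl|\nabla\sqrt{1-\chi^2}\bigr|^2=\frac{\pi^3}{\ell}.
$$
By (\ref{chi}) and (\ref{loss}),
$$
\int_ZW\geq4\pi T-\frac{2\pi^3}{\ell}=4\pi T-\frac{\pi^2(N+1)}b .
$$
The cylinder $Z$ is conformally a sphere without two points. Since $W$ has compact support, the measure $W\,dx\,dy$ has a bounded density on the sphere. By (\ref{cut}) and Lemma \ref{sphere}, $\int_ZW\leq8\pi N$. This proves (\ref{longT}). The last assertion follows from $\pi/2<c_0$.
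\end{proof}

\section{Tori with a Killing field}

A Killing field of $g$ is conformal, hence constant in the coordinates $(x,y)$. If its direction is irrational, then $f$ is constant. Thus, for a metric with a nonzero Killing field, the periods (\ref{periods}) can be chosen so that $f$ depends on $y$ only. The first period need not be a shortest one, and $b$ can be any positive number.

Accordingly, let $V=v(y)$ be smooth, positive and $L$-periodic. Denote its mean value by $R^2$ and put $w=2bR$. Then
\begin{equation}\label{Tw}
T=\frac12\int_0^Lv\,dy=\pi bR^2=\frac\pi2\,wR .
\end{equation}
The operator $-\Delta-v$ splits according to the modes $e^{imx}h(y)$, where $m\in\Z$ and $h(y+L)=e^{-2\pi ima}h(y)$. Let $n_m$ be the number of its negative eigenvalues in the $m$-th mode. We have $n_{-m}=n_m$ and $n_0\geq1$. Let $M$ be the number of $m\geq1$ with $n_m\geq1$. Then
\begin{equation}\label{NM}
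N=2M+1+\sum_{m\in\Z}(n_m-1)_+ .
\end{equation}

The value of $Q_v$ on a plane wave (\ref{waves}) is the same as for the constant potential $R^2$. Hence $n_m\geq1$ whenever the ellipse (\ref{ellipse}) contains a point $(m,t)\in\Gamma$. For every $m$ there is a point $(m,t)\in\Gamma$ with $|t|\leq1/2$, and then $t^2/b^2\leq R^2/w^2$. It follows that
\begin{equation}\label{MR}
M+1\geq R\sqrt{1-w^{-2}}\qquad\text{for } w>1.
\end{equation}
When $w$ is small, the plane waves alone are sufficient for our purpose.

\begin{lem}\label{small}
If $w\leq2$, then $T<3.811\,(M+1)$.
\end{lem}

\begin{proof}
For $2/\sqrt3\leq w\leq2$ we have $w^2/\sqrt{w^2-1}\leq4/\sqrt3$. So (\ref{Tw}) and (\ref{MR}) give $T\leq2\pi(M+1)/\sqrt3<3.63(M+1)$.

Let $w<2/\sqrt3$. If $M=0$, then the ellipse (\ref{ellipse}) contains no point of $\Gamma$ with $m\neq0$. Since $|t|<w/2<1$ in the ellipse, it contains no nonzero point of $\Gamma$ at all, and $T\leq2\pi/\sqrt3$ by Lemma \ref{lattice}.

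If $M\geq1$, put $\sigma=\max(1,w)$ and consider the ellipse $m^2+\sigma^2t^2/b^2<R^2$, which lies in (\ref{ellipse}) and has area $T/\sigma$. In it $|t|<1/2$, so it contains at most one point of $\Gamma$ for each $m$, and at most $2M+1$ points in all. By Lemma \ref{lattice},
$$
T\leq\frac2{\sqrt3}\cdot3.3\,(M+1)<3.811\,(M+1).\qedhere
$$
\end{proof}

When $w$ is large, we cut the torus. In the next lemma, $\pi R/2$ is the loss caused by the cut and $2M$ is the gain from the modes with $m\neq0$.

\begin{lem}\label{gain}
If $w\geq1$, then
\begin{equation}\label{gainT}
T\leq2N-2M+\frac{\pi R}2 .
\end{equation}
\end{lem}

\begin{proof}
Take $\ell=\pi/R$ in the construction of Section 3; the condition $\ell\leq L$ is equivalent to $w\geq1$. By (\ref{chi}), the mean over $y_0$ of
$$
\int_0^L\left(v(1-\chi^2)+\chi'^2\right)dy
$$
equals $R^2\ell/2+\pi^2/(2\ell)=\pi R$. Choose $y_0$ for which this integral is at most $\pi R$. The potential (\ref{W}) depends on $y$ only, and $\int_\R W\,dy\geq2T-\pi R$. By (\ref{trace}),
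\begin{equation}\label{sumk}
\sum_i\kappa_i\geq\frac T2-\frac{\pi R}4 .
\end{equation}

Apply (\ref{cut}) to $\psi=e^{imx}h(y)$, where $h$ lies in the span of the bound states with $\kappa_i>|m|$. We get $n_m\geq\#\{i:\kappa_i>|m|\}$. This has two consequences. First, $n_m\geq1$ for $1\leq m<\kappa_1$, so $\kappa_1\leq M+1$. Second,
$$
\sum_{m\in\Z}(n_m-1)_+\geq\sum_{i\geq2}\left(2\lceil\kappa_i\rceil-1\right)\geq\sum_{i\geq2}\kappa_i .
$$
Now (\ref{NM}) gives $N\geq M+\sum_i\kappa_i$; this is also true if there are no bound states. Together with (\ref{sumk}), it proves the lemma.
\end{proof}

For even $N$ the estimate can be improved with the help of the band structure of the Hill operator $H=-d^2/dy^2-v$. We recall the facts needed (see \cite{mw}).

The discriminant $\mathcal D(E)$, i.e., half the trace of the monodromy matrix, is an entire function of order $1/2$. The zeros of $\mathcal D+1$ are the antiperiodic eigenvalues $E_1\leq E_2<E_3\leq\cdots$. The first band is $[E_0,E_1]$, where $E_0$ is the lowest periodic eigenvalue. The second band begins at $E_2$ and ends below $E_3$. The number of states per period is a continuous nondecreasing function of $E$. It grows from $n-1$ to $n$ on the $n$-th band and is constant on the gaps. We denote its value at $E=-s^2$ by $\nu(s)$. On the bands, $\mathcal D(-s^2)=\cos\pi\nu(s)$.

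For any quasi-periodic boundary condition, the $n$-th eigenvalue lies in the $n$-th band. For the periodic condition and odd $n$, it is the bottom of this band. Therefore,
\begin{equation}\label{nun}
\nu(m)\leq n_m+1\ \ (m\geq0),\qquad \nu(0)\leq n_0\ \text{ if $n_0$ is even}.
\end{equation}

\begin{lem}\label{even}
If $w>2$ and $N$ is even, then $T<2N$.
\end{lem}

\begin{proof}
Apply (\ref{trace}) to the function equal to $v$ on $[0,qL]$ and to zero elsewhere. By Neumann bracketing, the number of $\kappa_i>s$ is at most $q\nu(s)+O(1)$, uniformly in $s$. It is zero for $s^2>\max v$. Integrating over $s$ and letting $q\to\infty$, we obtain
\begin{equation}\label{Tnu}
T\leq2\int_0^\infty\nu(s)\,ds .
\end{equation}

Let $\varphi_0>0$ be the periodic ground state of $H$. The test functions $1$ and $\varphi_0e^{iy/2b}$ give $E_0\leq-R^2$ and $E_1\leq E_0+R^2/w^2$. Since $w>2$, we can write $E_0=-s_0^2$ and $E_1=-s_1^2$ with $0<s_1<s_0<2s_1$. We claim that
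\begin{equation}\label{reflect}
\nu(s_1-u)+\nu(s_1+u)<2\qquad\text{for } 0<u<s_0-s_1 .
\end{equation}

Put $E'=-(s_1+u)^2$ and $\alpha=\nu(s_1+u)\in(0,1)$. If (\ref{reflect}) fails, then the number of states takes the value $2-\alpha$ at some point $E\leq-(s_1-u)^2$. This point lies in the second band, and $\mathcal D(E)=\cos\pi\alpha=\mathcal D(E')\neq-1$. On the other hand,
$$
0\leq E-E_2\leq E-E_1\leq2s_1u-u^2<2s_1u+u^2=E_1-E'\leq E_2-E',
$$
and $E'<E<E_j$ for $j\geq3$. Thus $|E-E_j|<|E'-E_j|$ for all $j\geq1$. Hadamard's factorization gives
$$
\left|\frac{\mathcal D(E)+1}{\mathcal D(E')+1}\right|=\prod_{j\geq1}\left|\frac{E-E_j}{E'-E_j}\right|<1 .
$$
This contradiction proves (\ref{reflect}).

Since $\nu(s)=0$ for $s\geq s_0$, inequality (\ref{reflect}) implies $\int_0^\infty\min(\nu,2)\,ds<2s_1$. For $1\leq m<s_1$ the whole first band lies below $-m^2$, so $n_m\geq1$. Hence $s_1\leq M+1$.

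The number $n_0$ has the parity of $N$, so it is even and at least $2$. By (\ref{nun}) and the monotonicity of $\nu$,
$$
\int_0^\infty(\nu-2)_+\,ds\leq\sum_{m\geq0}(\nu(m)-2)_+\leq n_0-2+\sum_{m\geq1}(n_m-1)_+ .
$$
Adding the two estimates and using (\ref{NM}), we get
$$
\int_0^\infty\nu\,ds<2M+n_0+\sum_{m\geq1}(n_m-1)_+\leq N .
$$
The lemma now follows from (\ref{Tnu}).
\end{proof}

We can now prove the main result of the paper.

\begin{theo}\label{main}
Let $g$ be a smooth metric on the two-dimensional torus with a nonzero Killing field. Then
$$
\bl_k(g)<8\pi(k-1)+\frac{8\pi^2}{\sqrt3}\qquad\text{for all } k\geq2 .
$$
If $k$ is even, then $\bl_k(g)<8\pi k$.
\end{theo}

\begin{proof}
Let $v=\lambda_k(g)f$. We first show that
\begin{equation}\label{goal}
T<2N+c_0\qquad\text{if } N\geq2 .
\end{equation}
There are three cases.

\smallskip
\noindent$(i)$ Let $w\leq2$. If $M=0$, Lemma \ref{small} gives $T<4\leq2N$. If $M\geq1$, it gives
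$$
T<3.811(M+1)<4M+2+c_0\leq2N+c_0 .
$$

\noindent$(ii)$ Let $w>2$ and $M\geq1$. By (\ref{MR}), $R<2(M+1)/\sqrt3$. Since $\pi/\sqrt3<2$, Lemma \ref{gain} gives
$$
T-2N<\frac{\pi(M+1)}{\sqrt3}-2M\leq\frac{2\pi}{\sqrt3}-2=c_0 .
$$

\noindent$(iii)$ Let $w>2$ and $M=0$. By (\ref{MR}), $R<2/\sqrt3$ and $R^2\leq1+1/(4b^2)$. Hence $b=w/(2R)>\sqrt3/2$ and
$$
T=\pi bR^2\leq\pi b+\frac{\pi}{4b}<\pi b+0.907 .
$$
Suppose that $T\geq2N+c_0$. Then $b>(2N+0.72)/\pi$, which exceeds $(N+1)/2$ for $N\geq2$. Now (\ref{longT}) gives $T<2N+\pi/2<2N+c_0$, a contradiction.

\smallskip
This proves (\ref{goal}). If $N=1$, then $\lambda_k=\lambda_1$, and $T\leq2+c_0$ by (\ref{nadir}). Since $N\leq k$, in all cases $T<2k+c_0$ for $k\geq2$. This is the first assertion.

Let $k$ be even. If $N$ is odd, then $N\leq k-1$ and $T\leq2k-2+c_0<2k$. If $N$ is even, then $N\geq2M+2$ by (\ref{NM}). In this case $T<2N\leq2k$, by Lemma \ref{small} for $w\leq2$ and by Lemma \ref{even} for $w>2$.
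\end{proof}

\begin{rem}
By \cite{ce}, the supremum of $\bl_k$ over all metrics is at least the right-hand side of (\ref{klo}). Hence no metric with a Killing field maximizes $\bl_k$ for $k\geq2$. This applies to every minimal torus in a sphere that is invariant under a one-parameter group of rotations acting nontrivially on it.
\end{rem}

For a given $k$, the circle can be replaced by a finite group.

\begin{cor}
Suppose that $f(x+2\pi/p,y)=f(x,y)$ for an integer $p\geq k+2$, and that $b\geq1/2$; the latter holds if the first period is a shortest one. Then $\bl_k(g)$ satisfies the inequalities of Theorem \ref{main}.
\end{cor}

\begin{proof}
Let $f_0(y)$ be the mean of $f$ over $x$, and let $g_0$ be the corresponding metric. It has the same area as $g$, so it suffices to show that $\lambda_k(g)\leq\lambda_k(g_0)$.

Take $\lambda>\lambda_k(g_0)$ and put $v=\lambda f_0$ and $K=\lceil k/2\rceil$. Then $N(v)\geq k+1$. We claim that $\sum_{|m|\leq K}n_m\geq k+1$. This is clear if $n_m=0$ for all $m>K$. Otherwise $Q_v(e^{im'x}h)<0$ for some $m'>K$ and some $h$. Since $|h|$ is periodic, $E_0+m'^2<0$. For $|m|\leq K$ choose $(m,t)\in\Gamma$ with $|t|\leq1/2$. The Rayleigh quotient of $-\Delta-v$ on $\varphi_0e^{i(mx+ty/b)}$ equals
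$$
E_0+m^2+t^2/b^2\leq E_0+K^2+1\leq E_0+m'^2<0 .
$$
So the sum is at least $2K+1\geq k+1$, and the claim is proved.

If $\psi$ contains only the modes $|m|\leq K$, then $|\psi|^2$ contains only the modes $|m|\leq2K<p$. Hence $\int f|\psi|^2=\int f_0|\psi|^2$. Thus $N(\lambda f)\geq k+1$, i.e., $\lambda_k(g)<\lambda$.
\end{proof}

\medskip
\noindent\textbf{Example.} We finish by showing that the bound $8\pi k$ is sharp. The example is the usual closed chain of spheres (cf.\ \cite{ce}). On the cylinder $|y|\leq l$ consider the functions
$$
\varphi(y)=\frac1{\cosh y}+\frac{\cosh y}{\cosh^2l},\qquad f_l(y)=\frac1{\varphi(y)\cosh^3y}\leq\frac1{\cosh^2y}.
$$
The Neumann problem for the metric $f_l(dx^2+dy^2)$ has only one eigenvalue below $2$. Indeed, $-\varphi''+\varphi=2f_l\varphi$, $\varphi>0$ and $\varphi'(\pm l)=0$, so all eigenvalues in the modes $m\neq0$ are at least $2$. In the mode $m=0$ the second eigenfunction $h$ is odd. With $\zeta=\tanh y$ we have
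$$
\int_0^l\Bigl(h'^2-\frac{2h^2}{\cosh^2y}\Bigr)dy=\int_0^l\zeta^2\bigl((h/\zeta)'\bigr)^2dy+\frac{\zeta'(l)}{\zeta(l)}\,h(l)^2\geq0,
$$
so its eigenvalue is also at least $2$.

Extend $f_l$ with period $2l$ to the torus with $a=0$ and $L=2kl$. Neumann bracketing gives $\lambda_k\geq2$, and the area tends to $4\pi k$ as $l\to\infty$. The continuous function $f_l$ can be approximated uniformly by smooth functions of $y$. Together with Theorem \ref{main} and (\ref{nadir}), this proves the following.

\begin{cor}
The supremum of $\bl_k$ over the smooth metrics on the torus with a nonzero Killing field equals $8\pi k$ for even $k$, and it is not attained. For odd $k$ it lies between $8\pi k$ and $8\pi(k-1)+8\pi^2/\sqrt3$.
\end{cor}

\end{document}
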